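\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\zd}{z^\dagger}
\newcommand{\rev}{^{\mathrm{rev}}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\spr}{sp}

\title{A Characterization of the Factorizing Scattering Models\\ with Local Operators in Every Double Cone}
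\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A relativistic quantum field theory is specified by the observables that it attaches to bounded regions of spacetime. For the factorizing scattering models in $1+1$ dimensions, with one massive scalar particle and no bound states, the input is a single function $S$, and the observables have to be recovered from it. We show that observables exist in arbitrarily small regions exactly when
\begin{equation}\label{eq:list}
S=1,\qquad S=-1,\qquad\text{or}\qquad S(\theta)=S_b(\theta):=\frac{\sinh\theta-ib}{\sinh\theta+ib}\quad\text{for some } b>0 .
\end{equation}
These are the free field, the Ising model, and the sinh-Gordon model with its continuation to $b>1$. Every other model has a minimal length.

There are two established approaches to the problem. The form factor programme \cite{KW,Smi} computes the matrix elements of local fields and then has to sum infinite series of them. For the sinh-Gordon model, Kozlowski proved convergence of spacelike two-point functions \cite{Koz}, and the Wightman axioms are known conditionally on further convergence \cite{KS}.

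The other approach, proposed by Schroer \cite{Sch}, starts from algebras localized in wedges and defines the algebra $\A(\Oc_r)$ of a double cone of radius $r$ as an intersection. Buchholz and Lechner showed that this intersection is large if the modular nuclearity condition of \cite{BDL} holds \cite{BL}. The condition holds at all distances for $S=\pm1$ \cite{BL,Lec05}. Lechner studied it for \emph{regular} $S$, that is, $S$ bounded on a strip larger than the physical one \cite{Lec08}. An estimate in that paper was later corrected. In corrected form, the result covers regular $S$ with $S(0)=-1$, above a minimal distance \cite{Ala,AL}. It was left open whether this restriction is necessary.

Cadamuro's characterization theorem \cite[Thm.~5.4]{Cad}, published in \cite{BC15}, connects the two approaches. For every $S$, it identifies the quadratic forms that are local in $\Oc_r$ with the families $(F_k)$ of meromorphic functions obeying certain conditions (F). It does not say which of these forms come from operators, or whether any nontrivial one does. Sufficient conditions, which involve the operator norms of all expansion coefficients, were given in \cite{Cad,BC19} and verified for $S=-1$.

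We improve the characterization theorem in three steps. First, we show that a family $(F_k)$ comes from an operator affiliated with $\A(\Oc_r)$, with the vacuum in its domain and in that of its adjoint, if and only if it is square summable at real rapidities. Second, we prove, with no assumption on $S$, that nonconstant families of this kind exist for every $r$ if and only if $S$ is in the list \eqref{eq:list}. In particular, the minimal distance can be removed for the sinh-Gordon model and cannot be removed outside the list. Third, we show that the minimal radius is finite for all regular $S$, with either sign of $S(0)$, and for $S(\theta)=e^{ib\sinh\theta}$ \cite{GL}, but infinite for some $S$.

Several ideas come from earlier work. A Coulomb gas estimate of the order $\exp(-cn^2/\log^3n)$ was obtained in \cite{Koz} for explicit sinh-Gordon form factors; we obtain one for all bounded wedge-local operators. Lechner and Scotford proved triviality of a relative commutant in a massless chiral model by approximating the vacuum projection with products of left and right fields \cite{LS}. We use the same principle, with exponentially many products of many-particle operators. Their construction starts from a two-particle form factor in the sense of \cite{KW}. Our dividing line agrees with the singularities of the thermodynamic Bethe ansatz found in \cite{MS,CFLNZ}, although no result of those papers is used.

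The paper is organized as follows. Section~\ref{sec:def} fixes the setting, and Section~\ref{sec:thm} states the theorems. Section~\ref{sec:op} passes from quadratic forms to operators. Sections~\ref{sec:SN} and~\ref{sec:LS} prove the two directions of the classification. Section~\ref{sec:radius} treats the minimal radius, and Section~\ref{sec:concl} gives conclusions.

\section{General definitions}\label{sec:def}

We follow the conventions of \cite{Cad} and set the particle mass to $1$. For $\theta\in\C^n$ we write $\theta\rev=(\theta_n,\dots,\theta_1)$, $E(\theta)=\sum_j\cosh\theta_j$ and $\langle\theta\rangle=\frac1n\sum_j\theta_j$. A number added to $\theta$ is added to every entry. The positive constants $c,C$ may change from line to line, and never depend on the particle number $n$.

\subsection{Scattering function and Hilbert space}

A \emph{scattering function} is bounded and continuous on the strip $0\le\im\zeta\le\pi$, analytic in its interior, and obeys $S(\theta+i\pi)=S(-\theta)=S(\theta)^{-1}=\overline{S(\theta)}$ for real $\theta$. It satisfies $|S|\le1$ on the strip and extends meromorphically to $\C$.

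\begin{lemma}\label{lem:herglotz}
Let $S$ be nonconstant and $\mathcal Z=\{t\in\R:S(t)=1\}$. If $\mathcal Z$ is finite, then $S$ is a rational function of $\sinh\theta$. If $\mathcal Z$ is empty, then $S=S_b$ for some $b>0$.
\end{lemma}
\begin{proof}
Since $S(i\pi-\zeta)=S(\zeta)$, we can write $i(1+S)/(1-S)=m(\sinh\zeta)$. The function $m$ maps the upper half plane into itself and is real on $\R$, apart from poles at $\sinh\mathcal Z$. If $\mathcal Z$ is finite, the Herglotz representation shows that $m$ is rational. If $\mathcal Z$ is empty, it shows that $m$ is affine with positive slope. In that case $S(0)=-1$, so $m(0)=0$ and $m(w)=w/b$.
\end{proof}

Permutations act unitarily on $L^2(\R^n)$ by
\[
(D_n(\sigma)f)(\theta)=S^\sigma(\theta)f(\theta^\sigma),\qquad
S^\sigma(\theta)=\prod_{i<j,\ \sigma(i)>\sigma(j)}S(\theta_{\sigma(i)}-\theta_{\sigma(j)}),
\]
where $\theta^\sigma=(\theta_{\sigma(1)},\dots,\theta_{\sigma(n)})$. The invariant functions are called \emph{$S$-symmetric}. They form the space $\Hil_n$, with orthogonal projection $\Sym$, and $\Hil=\bigoplus_n\Hil_n$ has the vacuum $\Omega$. The spacetime reflection is $(Jf)(\theta)=\overline{f(\theta\rev)}$, and the translation $U(0,-s)$ multiplies by $\exp(is\sum_j\sinh\theta_j)$.

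The Zamolodchikov operators satisfy
\begin{equation}\label{eq:zf}
\zd(\eta)\zd(\theta)=S(\eta-\theta)\zd(\theta)\zd(\eta),\qquad
z(\eta)\zd(\theta)=S(\theta-\eta)\zd(\theta)z(\eta)+\delta(\theta-\eta).
\end{equation}
Their normal-ordered monomials act on $\psi\in\Hil_q$ by
\begin{equation}\label{eq:monomial}
z^{\dagger p}z^m(f)\psi=\frac{\sqrt{q!\,(q-m+p)!}}{(q-m)!}\,\Sym\int f(\theta,\eta)\,\psi(\eta\rev,\theta')\,d\eta .
\end{equation}

\subsection{Tube domains}

For $f\in L^2(\R^n)$ and $\lambda\in\R^n$ we define $f_\lambda=f(\cdot+i\lambda)$ by the corresponding Fourier multiplier, whenever the result lies in $L^2$. The function $\lambda\mapsto\log\|f_\lambda\|$ is convex. The simplex
\[
\Lambda_n=\{0<\lambda_1<\dots<\lambda_n<\pi\}
\]
has the vertices $\lambda^{(m)}=(0^{n-m},\pi^m)$, $0\le m\le n$, where exponents denote repeated entries.

We also use the edge-of-the-wedge theorem \cite{Eps}, combined with Bochner's tube theorem, in the following form. Suppose that finitely many functions are analytic on tubes over open convex polytopes with a vertex at $0$, and have the same distributional boundary value on $\R^n$. Then they have a common analytic extension, with that boundary value, to the tube over the convex hull.

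\subsection{Fields and local operators}

Let $\W=\{x_1>|x_0|\}$, $\W_r=\W+(0,r)$ and $\Oc_r=\W_{-r}\cap\W_r'$. Every double cone is a Poincar\'e image of some $\Oc_r$. The algebras of left wedges are generated by the field $\phi(f)=\zd(f^+)+z(f^-)$, and those of right wedges by its reflection $\phi'$ under $J$. One sets $\A(\Oc_r)=\A(\W_{-r})\cap\A(\W_r')$. With $\Delta$ the modular operator of $(\A(\W'),\Omega)$, let
\[
\Xi(s):\A(\W')\to\Hil,\qquad \Xi(s)A=\Delta^{1/4}U(0,-s)A\Omega\qquad(s>0).
\]
We use three known results.

\begin{description}
\item[(K1)] The vacuum is cyclic and separating for the wedge algebras, $\A(\W')=\A(\W)'=J\A(\W)J$, and the modular group acts by boosts \cite{BL}. Suppose that $\Xi(s)$ is nuclear for all $s>s_0$, and let $2r>s_0$. Then the inclusion $\A(\W_r)\subset\A(\W_{-r})$ is split, and $\Omega$ is cyclic for $\A(\Oc_r)$. See \cite{BL,AL} and \cite[Thm.~2.5]{Lec08}; the latter is stated for $s_0=0$, and its proof uses only distances above $s_0$.

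\item[(K2)] For $A\in\A(\W')$, the function $(A\Omega)_n$ is the boundary value of a function $\psi_n$ analytic on $\R^n+i\Lambda_n$, and
\[
|\psi_n(\zeta)|\le\big(Cn/\operatorname{dist}(\im\zeta,\partial\Lambda_n)\big)^{n/2}\|A\| .
\]
See \cite[Sec.~4]{Lec08}, or \cite[Lemma~6.3 with the constant in its proof, and Appendix~C]{Cad}. No regularity of $S$ is needed.

\item[(K3)] Fix $r>0$ and an analytic indicatrix $\omega$, which describes the permitted high-energy growth. The formula
\[
A=\sum_{m,n}\frac1{m!\,n!}\int F_{m+n}(\theta+i0,\eta+i\pi-i0)\,z^{\dagger m}(\theta)z^n(\eta)\,d\theta\,d\eta
\]
is a bijection from the families $F=(F_k)$ fulfilling the conditions (F) of \cite[Def.~5.3]{Cad} onto the quadratic forms in $\mathcal Q^\omega$ that are $\omega$-local in $\Oc_r$ \cite[Thm.~5.4]{Cad}, \cite{BC15}. Here $\omega$-locality means that $A$ commutes, as a form, with $\phi(f)$ for $f\in\mathcal D^\omega(\W'_{-r})$ and with $\phi'(g)$ for $g\in\mathcal D^\omega(\W_r)$. The Weyl operators of these fields generate $\A(\Oc_r)'$, and every element of $\A(\Oc_r)$ is $\omega$-local.
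\end{description}

The conditions (F) consist of the form factor equations and growth bounds. They enter below only through (K3).

\section{The characterization theorem}\label{sec:thm}

\subsection{Conditions on the coefficients}

\begin{definition}
For a family $F$ fulfilling (F), let
\[
\Psi_k(\theta)=F_k(\theta+i0)/\sqrt{k!},\qquad
\Psi^*_k(\theta)=\overline{F_k(\theta\rev+i\pi-i0)}/\sqrt{k!}\,.
\]
We call $F$ \emph{square summable} if $\sum_k(\|\Psi_k\|_2^2+\|\Psi_k^*\|_2^2)<\infty$, and \emph{nonconstant} if $F_k\ne0$ for some $k\ge1$.
\end{definition}

\begin{theorem}\label{thm:op}
Let $F$ fulfil (F) at radius $r$. There is a closed operator $\hat A$ affiliated with $\A(\Oc_r)$ such that $\hat A\Omega=\Psi$ and $\hat A^*\Omega=\Psi^*$ if and only if $F$ is square summable. A nonconstant square summable family exists at radius $r$ if and only if $\A(\Oc_r)\ne\C1$.
\end{theorem}

\subsection{Conditions on the model}

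\begin{definition}
We consider the following conditions on a scattering function $S$.
\begin{description}
\item[(L)] $\A(\Oc_r)\neq\C1$ for every $r>0$.
\item[(F$_2$)] For every $r>0$, there is a nonconstant square summable family fulfilling (F).
\item[(N)] $\Xi(s)$ is nuclear for every $s>0$.
\item[(S)] $S$ belongs to the list \eqref{eq:list}.
\end{description}
The \emph{minimal radius} is $r_S=\inf\{r>0:\A(\Oc_r)\ne\C1\}\in[0,\infty]$. We call $S$ \emph{tame} if $|S(\zeta)|\le\exp(C\cosh\re\zeta)$ on some strip $-\kappa_0\le\im\zeta\le0$ with $\kappa_0>0$.
\end{definition}

Regular scattering functions are tame, and so are their products with $e^{ib\sinh\theta}$, $b>0$.

\subsection{The theorem}

\begin{theorem}\label{thm:main}
For every scattering function, the conditions (L), (F$_2$), (N) and (S) are equivalent. If they hold, the vacuum is cyclic for every double cone algebra. If they fail, then $r_S>0$.
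\end{theorem}

\begin{theorem}\label{thm:radius}
(i) If $S$ is tame, then $\Xi(s)$ is nuclear for large $s$. Hence $r_S<\infty$, and $\Omega$ is cyclic for $\A(\Oc_r)$ when $r$ is large.

(ii) There is a scattering function with $r_S=\infty$.
\end{theorem}

Theorem~\ref{thm:op} gives (L)$\Leftrightarrow$(F$_2$), and (K1) gives (N)$\Rightarrow$(L) and cyclicity. The algebras increase with $r$, so (L) is equivalent to $r_S=0$. For Theorem~\ref{thm:main} it remains to prove (S)$\Rightarrow$(N) and (L)$\Rightarrow$(S).

\section{Operators and quadratic forms}\label{sec:op}

\begin{proof}[Proof of Theorem~\ref{thm:op}]
Square summability is clearly necessary. Assume it, so that $\Psi,\Psi^*\in\Hil$, and let $A$ be the form in (K3). Let $X$ be a polynomial in the fields with which $A$ commutes. Moving the factors of $X$ across $A$ gives
\begin{equation}\label{eq:sym}
\langle X^*\Omega,\Psi\rangle=\langle\Psi^*,X\Omega\rangle .
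\end{equation}
A product of $k$ fields from a fixed finite set, applied to $\Omega$, has norm at most $C^k\sqrt{k!}$. A finite product of Weyl operators applied to $\Omega$ is therefore the sum of its norm convergent power series, and \eqref{eq:sym} holds for such products. Both sides are weakly continuous in $X$. Hence \eqref{eq:sym} holds on all of $\mathcal N=\A(\Oc_r)'$.

We now apply a standard construction of modular theory \cite[Sec.~2.5]{BR}. For $X_1,X_2\in\mathcal N$, equation \eqref{eq:sym} with $X=X_1^*X_2$ reads
\[
\langle X_1\Omega,X_2\Psi\rangle=\langle X_1\Psi^*,X_2\Omega\rangle .
\]
Since $\mathcal N\Omega$ is dense, the map $X\Omega\mapsto X\Psi$ is well defined and closable, and its adjoint extends $X\Omega\mapsto X\Psi^*$. It commutes with the unitaries of $\mathcal N$, so its closure $\hat A$ is affiliated with $\A(\Oc_r)$.

If $\A(\Oc_r)=\C1$, then $\hat A$ is a scalar and $F$ is constant. Conversely, a nonscalar $A\in\A(\Oc_r)$ has $A\Omega\notin\C\Omega$. By (K3) it gives a nonconstant square summable family.
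\end{proof}

The operator $\hat A$ determines the matrix elements of the form: for polynomials $X_1,X_2$ as above, $\langle X_1\Omega,AX_2\Omega\rangle=\langle X_2^*X_1\Omega,\hat A\Omega\rangle$.

\section{(S) $\Rightarrow$ (N)}\label{sec:SN}

For $S=\pm1$, condition (N) is proved in \cite{BL,Lec05}. We treat $S=S_b$, after two preparations that hold for every $S$. We write $\|\cdot\|_1$ for the nuclear norm, and $\ell=\log(n+1)$.

\subsection{A bound on nuclear norms}

\begin{lemma}\label{lem:nuc}
Let $n\ge1$, $t>0$ and $0<\epsilon\le1$. Let $\Theta$ be a linear map from a Banach space to $\Hil_n$. Suppose that every $f$ in the image of the unit ball obeys $\|e^{tE}f\|\le B$, and $\|f_\lambda\|\le B$ whenever $\max_j|\lambda_j|\le\epsilon$. Then $\|\Theta\|_1\le2^nB\,e^{C_t/\epsilon}$.
\end{lemma}
\begin{proof}
Let $\tau_j=-i\partial/\partial\theta_j$. Let $\mathcal K\subset\Hil_n$ be the Hilbert space with
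\[
\|f\|_{\mathcal K}^2=\|e^{tE}f\|^2+\|e^{\epsilon\sum_j|\tau_j|}f\|^2 .
\]
Summing over the $2^n$ points $\lambda\in\{\pm\epsilon\}^n$ shows that $\Theta$ maps into $\mathcal K$ with norm at most $2^nB$. We estimate the trace norm of the embedding $\mathcal K\to\Hil_n$.

Let $h_1=\frac12(t\cosh\theta+\epsilon|\tau|)$ be the form sum on $L^2(\R)$, and define $h$ by $e^{-h}=(e^{-h_1})^{\otimes n}$. For $\|f\|=1$, Jensen's inequality gives first $\langle f,hf\rangle\le\log\|f\|_{\mathcal K}$ and then $\langle f,e^{-h}f\rangle\ge1/\|f\|_{\mathcal K}$. By the min--max principle, the singular values of the embedding are bounded by the eigenvalues of $\Sym e^{-h}\Sym$.

By Trotter's formula, $e^{-h}$ has a nonnegative kernel. Since $|S^\sigma|=1$, the trace of $\Sym e^{-h}$ is at most its value for $S=1$. That value is at most $\det(1-e^{-h_1})^{-1}\le\exp(C_t\Tr e^{-h_1})$, because $h_1\ge t/2$. Finally, $\Tr e^{-h_1}\le C_t/\epsilon$ by the Golden--Thompson inequality.
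\end{proof}

\subsection{Averages over polydiscs}

Let $A\in\A(\W')$ with $\|A\|\le1$, and let $\psi_n$ be as in (K2). Let $\mu$ be the normalized area measure on a disc around $0$ of fixed radius at most $1/4$. Given $\zeta$ with $|\im\zeta_j-\pi/2|\le1/4$, let $\Av$ denote the average over $\zeta'=\zeta+w$, with $w$ distributed according to $\mu^{\otimes n}$. Write $\zeta'_\uparrow$ for $\zeta'$ reordered by increasing imaginary parts.

The probability that two of these imaginary parts differ by less than $t$ is at most $Cn^2t$. Hence the average of $-\log\operatorname{dist}(\im\zeta'_\uparrow,\partial\Lambda_n)$ is at most $C\ell$, and (K2) gives
\begin{equation}\label{eq:av}
\Av\log|\psi_n(\zeta'_\uparrow)|\le Cn\ell .
\end{equation}

Below we continue $\psi_n$ to a tube whose base contains the open diagonal of $(0,\pi)^n$. By uniqueness of analytic continuation, $\psi_n(\cdot+i\pi/2)=(\Delta^{1/4}A\Omega)_n$ for such a continuation. In particular,
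\begin{equation}\label{eq:xi}
(\Xi(s)A)_n(\theta)=e^{-sE(\theta)}\psi_n(\theta+i\pi/2),\qquad \|\psi_n(\cdot+i\pi/2)\|\le1 .
\end{equation}

\subsection{The sinh-Gordon model}

\begin{proposition}
For $S=S_b$ and $s>0$, the $n$-particle component of $\Xi(s)$ has nuclear norm at most $\exp(Cn\ell-cn^2/\ell^3)$. Hence $\Xi(s)$ is nuclear.
\end{proposition}
\begin{proof}
\emph{Continuation.} The function $\psi_n(\zeta)\prod_{i<j}(\sinh(\zeta_j-\zeta_i)+ib)$ has an antisymmetric boundary value on $\R^n$. Define it by antisymmetry on the permuted tubes. By the edge-of-the-wedge theorem, it extends to the tube over $(0,\pi)^n$, and there it is divisible by $\prod_{i<j}\sinh(\zeta_j-\zeta_i)$. Thus
\[
\psi_n(\zeta)=G(\zeta)\prod_{i<j}Y(\zeta_j-\zeta_i),\qquad Y(\zeta)=\frac{\sinh\zeta}{\sinh\zeta+ib},
\]
where $G$ is symmetric and analytic on that tube.

Put $y(\theta+i\lambda)=\log|Y(\theta+i|\lambda|)|$. This is an even function, and
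\[
\log|\psi_n(\zeta_\uparrow)|=\log|G(\zeta)|+\sum_{i<j}y(\zeta_j-\zeta_i).
\]
Choose $\kappa\le1/8$ so small that $\log|S_b(\theta-i\lambda)|\le C\lambda$ for $0\le\lambda\le2\kappa$. Let $\epsilon=2\kappa/n$, and consider $\zeta$ with $|\im\zeta_j-\pi/2|\le\epsilon/2$. Since $Y(\zeta)=S_b(\zeta)Y(-\zeta)$, we have $\log|Y|\le y+C/n$ at the points $\zeta_j-\zeta_i$.

Take discs of radius $1/4$, and put $\nu=\mu*\mu$. The sub-mean value inequality for $\log|G|$ and \eqref{eq:av} give
\begin{equation}\label{eq:gas}
\log|\psi_n(\zeta)|\le Cn\ell+\sum_{i<j}(y-y*\nu)(\zeta_j-\zeta_i).
\end{equation}

\emph{The pair potential.} In the strip $|\lambda|<\pi$, the Laplacian of $y$ is
\[
2\pi\big(\delta(\theta)-\varphi(\theta)\big)\delta(\lambda),\qquad
\varphi(\theta)=\frac1\pi\,\frac{b\cosh\theta}{\sinh^2\theta+b^2}.
\]
Here $\varphi$ is a bounded, even probability density. Since $\nu$ is radial, $\nu*\log|\cdot|-\log|\cdot|=L(|\cdot|)$ with
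\[
L(t)=\int\log_+(|w|/t)\,d\nu(w).
\]
The function $L$ is convex and nonincreasing on $(0,\infty)$, vanishes for $t\ge1/2$, and grows like $\log(1/t)$ at $0$. We obtain
\[
(y-y*\nu)(\zeta)=-L(|\zeta|)+\int\varphi(t)L(|\zeta-t|)\,dt .
\]

Let $L_\epsilon(\theta)=L(|\theta|+\epsilon)$. Its $L^1$ distance from $L(|\cdot|)$ is at most $C\ell/n$. For $|\im\zeta|\le\epsilon$, it follows that
\[
(y-y*\nu)(\zeta)\le-V(\re\zeta)+C\ell/n,\qquad V=L_\epsilon-\varphi*L_\epsilon .
\]
By P\'olya's criterion, $\hat L_\epsilon\ge0$, and so $\hat V=(1-\hat\varphi)\hat L_\epsilon\ge0$. Moreover, $V(0)\le C\ell$, and $\hat V(\tau)\ge c\tau^2$ for $|\tau|\le1$. With $\theta=\re\zeta$, inequality \eqref{eq:gas} becomes
\[
\log|\psi_n(\zeta)|\le Cn\ell-\frac1{4\pi}\int\hat V(\tau)\Big|\sum_je^{i\tau\theta_j}\Big|^2d\tau .
\]

\emph{Conclusion.} If $E(\theta)\le n^2$, then all $|\theta_j|\le3\ell$. The sum then has real part at least $n/2$ for $|\tau|\le1/(3\ell)$, so the integral is at least $cn^2/\ell^3$. If $E(\theta)>n^2$, then $e^{-sE/4}\le e^{-sn^2/4}$. In both cases, \eqref{eq:xi} gives
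\[
|(\Xi(s)A)_n(\theta+i\lambda)|\le\exp(Cn\ell-cn^2/\ell^3)\,e^{-sE(\theta)/2}\qquad(\max_j|\lambda_j|\le\kappa/n).
\]
Apply Lemma~\ref{lem:nuc} with $t=s/4$ and width $\kappa/n$. The resulting bounds are summable over $n$.
\end{proof}

\section{(L) $\Rightarrow$ (S)}\label{sec:LS}

We assume that (S) fails and show that $\A(\Oc_r)=\C1$ for small $r$. The plan is to approximate the vacuum projection by sums of products of operators localized to the left and to the right of $\Oc_r$.

\subsection{Wedge-local operators with a given kernel}

A \emph{left kernel} of degree $n$ is a function $a\in\Hil_n$ with $a_\lambda\in L^2$ for all $\lambda\in\overline{\Lambda_n}$. Each $a_\lambda$ is $S$-symmetric within every block of equal entries of $\lambda$. On vectors of finite particle number we define
\[
W(a)=\sum_{m=0}^n\frac{\sqrt{n!}}{(n-m)!\,m!}\,z^{\dagger\,n-m}z^m(a_{\lambda^{(m)}}).
\]
Then $W(a)\Omega=a$. The adjoint of $W(a)$ extends $W(a^*)$, where $a^*(\theta)=\overline{a(\theta\rev+i\pi)}$.

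\begin{lemma}\label{lem:W}
The closure of $W(a)$ is affiliated with $\A(\W')$. For $\psi\in\Hil_q$ and $\Phi\in\Hil_k$,
\begin{align}
W(a)\psi&=\sum_m\Big[\tbinom nm\tbinom qm\tbinom{n+q-2m}{n-m}\Big]^{1/2}\Sym\int a(\theta,\eta+i\pi)\psi(\eta\rev,\theta')\,d\eta,\label{eq:W1}\\
JW(a)J\Phi&=\sum_j\Big[\tbinom nj\tbinom kj/(k-j)!\Big]^{1/2}\int\Phi(\theta,\eta)\,z^{\dagger\,k-j}(\theta)\,J[a(\cdot,\eta+i\pi)]\,d\theta\,d\eta .\label{eq:W2}
\end{align}
With $\sigma_\theta(\zeta)=\prod_jS(\zeta_j-\theta)$, we have, as distributions in $\theta\in\R$,
\begin{equation}\label{eq:W3}
W(a)\zd(\theta)=\zd(\theta)W(\sigma_\theta a)+\sqrt n\,W\big(a(\cdot,\theta+i\pi)\big).
\end{equation}
\end{lemma}
\begin{proof}
A finite expansion with square integrable coefficients is closable. Its closure is affiliated with $\A(\W')$ if it commutes with $\phi'(g)$ for all $g\in C_c^\infty(\W)$ \cite[Props.~4.4, 4.6]{Cad}. By \cite[Prop.~8.4]{Cad}, the kernels in $[W(a),\phi'(g)]$ are multiples of
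\[
\Big(\int_{\R+i\pi}-\int_\R\Big)\,a(\theta,\xi,\eta+i\pi)\,g^-(\xi)\prod_jS(\xi-\vartheta_j)\,d\xi ,
\]
where the $\vartheta_j$ are the rapidities of the spectator particles. The first two factors belong to the Hardy space $H^2$ of the strip, and the product is bounded and analytic there. So these kernels vanish.

Equation \eqref{eq:W1} follows from \eqref{eq:monomial}, and \eqref{eq:W2} is its reflection under $J$. For \eqref{eq:W3}, move $\zd(\theta)$ to the left with \eqref{eq:zf}. It collects $S(\eta-\theta)$ from each creator $\zd(\eta)$, and $S(\theta-\eta)=S(\eta+i\pi-\theta)$ from each annihilator $z(\eta)$. By $S$-symmetry, the $m$ contraction terms all equal the contraction with the last annihilator.
\end{proof}

We abbreviate $\binom p{l,m}=p!/(l!\,m!\,(p-l-m)!)$.

\begin{lemma}\label{lem:shuffle}
Let $a_i$ and $a_i'$ be finitely many left kernels, of degrees $p$ and $q$ respectively. The component of $\sum_iW(a_i)Ja_i'$ in $\Hil_{p+q-2m}$ has squared norm at most
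\[
\sum_l\binom p{l,m}\binom q{l,m}\|K_{lm}\|_2^2,\qquad
K_{lm}(\theta,\theta')=\sum_i\int_{\R^m}(a_i)_\lambda(\theta,\eta)\,\overline{(a_i')_{\lambda'}(\theta',\eta)}\,d\eta .
\]
Here $\lambda=(0^{p-l-m},(\frac\pi4)^l,(\frac\pi2)^m)$, and $\lambda'$ is the same with $q$ in place of $p$. If $p=q=m$, the component equals $K_{0m}\Omega$.
\end{lemma}
\begin{proof}
Put $p'=p-m$ and $q'=q-m$. Use \eqref{eq:W1} and shift the $\eta$ contours by $-i\pi/2$. The component is then
\[
\Big[\tbinom pm\tbinom qm\tbinom{p'+q'}{p'}\Big]^{1/2}\Sym K,\qquad K(\theta,\theta')=K_{0m}(\theta,\theta'^{\,\mathrm{rev}}).
\]
The function $K$ is $S$-symmetric in each of its two groups of variables. Let $\sigma_l$ exchange the last $l$ variables of the first group with the first $l$ of the second. The $\sigma_l$ represent the double cosets of $\mathfrak S_{p'}\times\mathfrak S_{q'}$, which have $p'!\,q'!\binom{p'}l\binom{q'}l$ elements. Therefore
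\[
\tbinom{p'+q'}{p'}\|\Sym K\|^2=\sum_l\tbinom{p'}l\tbinom{q'}l\,\langle K,D_{p'+q'}(\sigma_l)K\rangle .
\]
With $\xi,\xi'\in\R^l$, the scalar product is the integral of
\[
\overline{K(\theta,\xi,\xi',\theta')}\;\prod_{j,j'}S(\xi'_j-\xi_{j'})\;K(\theta,\xi',\xi,\theta').
\]
Shift all $\xi'_j$ by $i\pi/4$ and all $\xi_j$ by $-i\pi/4$. Both factors $K$ remain in their Hardy domains, and $|S|\le1$ throughout. The Cauchy--Schwarz inequality now bounds the integral by $\|K_{lm}\|_2^2$.
\end{proof}

\subsection{A criterion for triviality}

For a function $\chi$ on $\R^n$ that is invariant under common translations of its variables, set
\[
\|\chi\|_*^2=\int|\chi(0,\theta_2,\dots,\theta_n)|^2\,d\theta_2\cdots d\theta_n .
\]
This does not depend on which variable is fixed. The continuation $\chi_\lambda$ is defined as before, on the quotient of $\R^n$ by the diagonal.

\begin{definition}
A \emph{cluster space} of degree $n\ge2$ and depth $\delta\in(0,1]$ is a finite-dimensional space $\V$ of translation invariant, $S$-symmetric functions on $\R^n$ such that
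\[
\|\chi_{\lambda^{(m)}}\|_*\le2\,\delta^{m(n-m)}\|\chi\|_*<\infty\qquad(\chi\in\V,\ 0<m<n).
\]
We write $d=\dim\V$ and $\alpha=n\delta^{n/16}$.
\end{definition}

The linear function $\spr(\lambda)=\frac1\pi\sum_{i<j}(\lambda_j-\lambda_i)$ equals $m(n-m)$ at $\lambda^{(m)}$. By logarithmic convexity,
\begin{equation}\label{eq:deep}
\|\chi_\lambda\|_*\le2\,\delta^{\spr(\lambda)}\|\chi\|_*\qquad(\chi\in\V,\ \lambda\in\overline{\Lambda_n}).
\end{equation}

Fix $r>0$ and an orthonormal basis $\chi_1,\dots,\chi_d$ of $\V$. Define the left kernels
\[
a_i(\zeta)=(2/\pi)^{1/4}\exp\Big(-(\langle\zeta\rangle-i\pi/2)^2+ir\sum_j\sinh\zeta_j\Big)\chi_i(\zeta),
\]
and put $x_i=W(a_i)$, $y_i=Jx_iJ$ and $T=\sum_ix_iy_i$. The factor containing $r$ is a translation. Hence the closure of $x_i$ is affiliated with $\A(\W'_{-r})$, and that of $y_i$ with $\A(\W_r)$. Consider the measure
\begin{equation}\label{eq:rho}
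d\rho(\xi)=\sum_i|a_i(\xi+i\pi/2)|^2d\xi=\sqrt{2/\pi}\;e^{-2\langle\xi\rangle^2-2rE(\xi)}\sum_i|\chi_i(\xi)|^2\,d\xi .
\end{equation}
Let $Z$ be its total mass. For $\theta\in\R^k$ put
\[
Z_k(\theta)=\int\prod_{j,l}S(\xi_j-\theta_l+i\pi/2)\,d\rho(\xi),
\]
so that $Z_0=Z$ and $|Z_k|\le Z$.

\begin{lemma}\label{lem:T}
If $\alpha\le1$, then for all $\Phi\in\Hil_k$,
\[
\|T\Phi-Z_k\Phi\|\le C_k\,n^{k+2}(\sqrt d+d\alpha)\|\Phi\| ,
\]
where $C_k$ depends only on $k$.
\end{lemma}
\begin{proof}
Compute $y_i\Phi$ by \eqref{eq:W2}, and move $x_i$ past the creators by \eqref{eq:W3}. This writes $T\Phi$ as a sum of at most $3^k$ terms, labelled by partitions $\{1,\dots,k\}=I\sqcup I'\sqcup I''$:
\[
c_{I',I''}\int\Phi(\theta)\,z^{\dagger|I|}(\theta_I)\sum_iW\big(\sigma\,a_i(\cdot,\theta_{I'}+i\pi)\big)\,J[a_i(\cdot,\theta_{I''}+i\pi)]\,d\theta .
\]
Here $|c_{I',I''}|\le C_kn^{(|I'|+|I''|)/2}$, and $\sigma$ is $\prod_{l\in I}\sigma_{\theta_l}$ times a phase that depends only on $\theta$. In particular, $\sigma$ is analytic, bounded by $1$ and independent of $i$.

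The creators contribute at most a factor $(2n+k)^{|I|/2}$. Apply Lemma~\ref{lem:shuffle} at fixed $\theta$, and then the Cauchy--Schwarz inequality in $\theta_{I'},\theta_{I''}$. For each partition we obtain at most $(n+1)^2$ contributions, labelled by $l$ and $m$. In them, the two kernels $a_i$ are evaluated at
\[
\lambda=\big(0^u,(\tfrac\pi4)^l,(\tfrac\pi2)^m,\pi^{|I'|}\big),\qquad
\lambda'=\big(0^{u'},(\tfrac\pi4)^l,(\tfrac\pi2)^m,\pi^{|I''|}\big).
\]
Each kernel carries a weight that is at most the square root of the multinomial coefficient of its four block lengths. Note that $\|(a_i)_\lambda\|\le e^{\pi^2/4}\|(\chi_i)_\lambda\|_*$. There are three cases.

\emph{At least one of $\lambda,\lambda'$ is not constant.} Say that the largest block of $\lambda$ has length $n-e$, with $e\ge1$. Then the multinomial coefficient is at most $n^e$, and $\spr(\lambda)\ge e(n-e)/4\ge en/16$. By \eqref{eq:deep}, the weighted norm of $(a_i)_\lambda$ is at most $C\alpha^e\le C\alpha$. The other weighted norm is at most $C$. Summing over $i$ gives $Cd\alpha$.

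\emph{Both are constant and $m=0$.} The weights equal $1$. We have to estimate $\sum_i(a_i)_\lambda\otimes\overline{(a_i)_{\lambda'}}$, multiplied by the bounded function $\sigma$. This tensor is the image of $\sum_i\chi_i\otimes\overline{\chi_i}$ under a tensor product of two operators of norm at most $e^{\pi^2/4}$. Its norm is at most $C\sqrt d$.

\emph{Both are constant and $m=n$.} Then $I'=I''=\emptyset$ and the coefficient is $1/\sqrt{k!}$. By the last statement of Lemma~\ref{lem:shuffle}, this contribution is exactly $Z_k\Phi$.
\end{proof}

\begin{proposition}\label{prop:crit}
Suppose that, for a fixed $r$, there is a sequence of cluster spaces with $\alpha\le1$ along which
\begin{enumerate}
\item[(a)] $n^p(\sqrt d+d\alpha)/Z\to0$ for every $p\geq0$;
\item[(b)] $Z^{-1}\int\prod_j|S(\xi_j-\theta+i\pi/2)|\,d\rho(\xi)\to0$ for every $\theta\in\R$.
\end{enumerate}
Then $\A(\Oc_r)=\C1$.
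\end{proposition}
\begin{proof}
Let $\Phi\in\Hil_k$ with $k\ge1$. By (b) and dominated convergence, $Z_k\Phi/Z\to0$. By (a) and Lemma~\ref{lem:T}, $T\Phi/Z\to0$.

The space $J\V$ is a cluster space with the same $n,\delta,d,Z$. Its basis $J\chi_i$ yields the kernels $a_i^*$. Lemma~\ref{lem:T} for this space, with $k=0$, gives
\[
Z^{-1}\sum_iy_i^*x_i^*\Omega=Z^{-1}J\sum_ix_i^*y_i^*\Omega\longrightarrow\Omega .
\]
Every $A\in\A(\Oc_r)$ commutes with $x_i^*$ and $y_i^*$. Thus $\langle T\Phi,A\Omega\rangle=\langle\Phi,A\sum_iy_i^*x_i^*\Omega\rangle$. Dividing by $Z$ and passing to the limit, we find $\langle\Phi,A\Omega\rangle=0$. So $A\Omega\in\C\Omega$, and $A$ is a scalar because $\Omega$ is separating.
\end{proof}

\subsection{A decaying two-particle form factor}

Since (S) fails, $S$ is nonconstant, and $\mathcal Z\ne\emptyset$ by Lemma~\ref{lem:herglotz}. We use the kernels
\[
P(u)=\frac1{2\pi\cosh(u/2)},\qquad P_1(u)=\frac1{\pi\cosh u},\qquad Q=\tfrac12P_1*P_1 .
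\]
The first two are the harmonic measures of strips of width $2\pi$ and $\pi$, seen from the middle line, with both edges counted together. Their Fourier transforms are $1/\cosh\pi\tau$ and $1/\cosh(\pi\tau/2)$. It follows that $P-P*Q=Q$.

\begin{lemma}\label{lem:Y}
There is a function $Y$, analytic for $0<\im\zeta<\pi$, which with its boundary values satisfies
\begin{gather}
Y(\theta)=S(\theta)Y(-\theta),\qquad \log|Y(\theta+i\pi)|=(P*\log|Y|)(\theta),\label{eq:Y1}\\
|Y(\zeta)|\le Ce^{-|\re\zeta|/2},\qquad\int_s^{s+1}\log|Y(\theta)|\,d\theta\ge-C(1+|s|)\quad(s\in\R).\label{eq:Y2}
\end{gather}
\end{lemma}
\begin{proof}
The function $1-S$ has positive real part in the strip, so it is outer. On both edges its modulus is $e^h$, where $h=\log|1-S|$ is even on $\R$ and $h\le\log2$. Harnack's inequality gives
\[
(P_1*h)(\theta)=\log|1-S(\theta+i\pi/2)|\ge-|\theta|-C .
\]
Consequently $\int_s^{s+1}h\ge-C(1+|s|)$, and $-|\theta|/2-C\le(Q*h)(\theta)\le C$. In particular, $h-Q*h\le|\theta|/2+C$.

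If $\mathcal Z$ is finite, more is true. By Lemma~\ref{lem:herglotz}, $h(\theta)=-\nu|\theta|+O(1)$ at infinity for some $\nu\ge0$. Then $Q*h=-\nu|\theta|/2+O(1)$, and so $h-Q*h\le C$.

Let $Y_0$ be the outer function on $|\im\zeta|<\pi$ with $Y_0(0)>0$ and with modulus $\exp(Q*h-h)$ on both edges. It is even, and on the real line $\log|Y_0|=P*(Q*h-h)=-Q*h$. Hence $(1-S)Y_0$ has logarithmic modulus $h-Q*h$ on $\R$, and $Q*h$ on $\R+i\pi$. It therefore obeys the second equation in \eqref{eq:Y1}.

Choose $\mathcal Z'\subset\mathcal Z\cap[0,\infty)$ with one element if $\mathcal Z$ is finite, and with two elements otherwise. Set
\[
Y(\zeta)=(1-S(\zeta))\,Y_0(\zeta)\,\frac{\sinh(\zeta/2)}{\prod_{t\in\mathcal Z'}(\cosh\zeta-\cosh t)} .
\]
The last factor is odd, and $1-S(\theta)=-S(\theta)(1-S(-\theta))$. This gives the first equation in \eqref{eq:Y1}. The last factor is also a quotient of products of functions $\sinh\frac{\zeta-t}2$ with real $t$. These are outer on $0<\im\zeta<2\pi$, with equal moduli on the two edges, so the second equation is preserved.

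The real poles of the last factor are simple, also when $0\in\mathcal Z'$, and they are cancelled by zeros of $1-S$. The bounds on $h$ and $h-Q*h$ now give \eqref{eq:Y2} on $\R$. The upper bound passes to $\R+i\pi$ by \eqref{eq:Y1}. It passes to the interior because $Y$ is outer on $0<\im\zeta<\pi$.
\end{proof}

\subsection{Construction of cluster spaces}

Let $q=\lfloor\epsilon n\rfloor$, where $0<\epsilon\le1/8$ will be fixed in the next proof. Let $\V_n$ consist of the functions
\[
\chi(\theta)=p(e^{\theta_1},\dots,e^{\theta_n})\prod_{i<j}Y(\theta_j-\theta_i),
\]
where $p$ is a symmetric Laurent polynomial, homogeneous of degree $0$, with all exponents in $[-q,q]$. These functions are $S$-symmetric and translation invariant.

Each subset of $\{1,\dots,q\}$ gives a symmetrized monomial, whose nonzero exponents are the elements of the subset and their negatives. Hence $\dim\V_n\ge2^q$.

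Put $\Sigma(\theta)=\sum_{i<j}|\theta_i-\theta_j|$. By homogeneity, $|p|\le C_p\,e^{2\epsilon\Sigma}$. So $|\chi(\theta+i\lambda)|\le C_\chi e^{-\Sigma(\theta)/4}$ for $\lambda\in\overline{\Lambda_n}$, and $\chi_\lambda$ is given by inserting $\theta+i\lambda$ into the formula for $\chi$.

For $\|\chi\|_*=1$, let $\Ex$ denote expectation with respect to the probability density $|\chi|^2$, modulo common translations. For a nonempty proper subset $M\subset\{1,\dots,n\}$, put
\[
\Sigma_M=\sum_{j\in M,\ i\notin M}|\theta_j-\theta_i| .
\]

\begin{lemma}\label{lem:tight}
For small $\epsilon$ there are $\beta,R>0$, depending only on $Y$, such that for all $n\ge2$, all normalized $\chi\in\V_n$ and all such $M$,
\[
\Ex\,e^{\beta\Sigma_M}\le e^{\beta R\,m(n-m)},\qquad m=|M| .
\]
\end{lemma}
\begin{proof}
A Laurent polynomial $f$ in one variable, with exponents in $[-q,q]$, satisfies
\[
\log|f(e^t)|\le\int_s^{s+1}\log|f(e^{t'})|\,dt'+Cq(1+|t-s|).
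\]
To see this, take $s=0$, factorize $f$, and use the two inequalities
\[
\log|e^t-w|\le|t|+\log(1+|w|),\qquad \int_0^1\log|e^{t'}-w|\,dt'\ge\log(1+|w|)-C .
\]

Choose $i_0\notin M$ so that $\Sigma_0=\sum_{i\notin M}|\theta_i-\theta_{i_0}|$ is minimal, and put $X=\sum_{j\in M}|\theta_j-\theta_{i_0}|$. We compare $\log|\chi(\theta)|$ with its average over $\theta_M\in[\theta_{i_0},\theta_{i_0}+1]^m$, keeping the other variables fixed. Apply the inequality above to $p$, in each variable of $M$. Apply the two bounds \eqref{eq:Y2} to every factor $Y$ that involves such a variable. With Jensen's inequality for the average, we obtain
\begin{equation}\label{eq:resample}
\log|\chi(\theta)|\le\frac12\log\int|\chi|^2d\theta_M+Cm(n+\Sigma_0)+C_0\,\epsilon nX-\frac12\sum_{\substack{i<j\\ \{i,j\}\cap M\ne\emptyset}}|\theta_i-\theta_j| .
\end{equation}
The constants depend only on $Y$. Fix $\epsilon\le1/8$ with $C_0\epsilon\le1/8$.

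First let $M$ contain all indices but one. Given $\theta$, choose the omitted index so that $X\le2\Sigma/n$. Then \eqref{eq:resample} gives $|\chi|\le\exp(Cn^2-\Sigma/4)$, and therefore
\begin{equation}\label{eq:global}
\Ex\,e^{\Sigma/4}\le e^{Cn^2}.
\end{equation}

For the general statement we may assume $m\le n/2$, since $\Sigma_M=\Sigma_{M^c}$. We have $|\Sigma_M-(n-m)X|\le m\Sigma_0$. By \eqref{eq:resample}, the conditional density of $\theta_M$, given the other variables, is at most $\exp(Cm(n+\Sigma_0)-nX/4)$. Integration gives
\[
\Ex\big[e^{\Sigma_M/8}\,\big|\,\theta_{M^c}\big]\le e^{Cm(n+\Sigma_0)} .
\]
Now $\Sigma_0\le4\Sigma/n$. For small fixed $\beta\le1/8$, two applications of Jensen's inequality and \eqref{eq:global} yield
\[
\Ex\,e^{\beta\Sigma_M}\le e^{Cmn}\,\Ex\,e^{(m/n)\Sigma/4}\le e^{Cmn}\big(\Ex\,e^{\Sigma/4}\big)^{m/n}\le e^{C'mn}.
\]
Since $mn\le2m(n-m)$, the lemma follows.
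\end{proof}

\begin{proposition}\label{prop:cluster}
There is $\kappa>0$ such that, for all $n\ge2$, the space $\V_n$ is a cluster space of depth $e^{-\kappa/2}$.
\end{proposition}
\begin{proof}
Let $\chi\in\V_n$ be normalized. Let $M$ consist of the last $m$ indices, let $1_M$ be its indicator vector, and put $N=m(n-m)$. Then
\[
\log|\chi_{\lambda^{(m)}}(\theta)|\le\int P(u)\log|\chi(\theta+u1_M)|\,du .
\]
For the factors $Y$, this holds with equality, by \eqref{eq:Y1}. For $p$, it is the Poisson inequality on $0<\im u<2\pi$ for a Laurent polynomial in $e^u$.

Put $w=\beta(\Sigma_M-RN)_+$. Lemma~\ref{lem:tight} gives $\Ex\,e^w\le2$. For all $\theta$ and $u$ we have $\Sigma_M(\theta+u1_M)+\Sigma_M(\theta-u1_M)\ge2N|u|$. Since $P$ is even,
\[
\int P(u)\,w(\theta+u1_M)\,du\ge\kappa N,\qquad\kappa:=\beta\int P(u)(|u|-R)_+\,du>0 .
\]
By Jensen's inequality,
\[
|\chi_{\lambda^{(m)}}(\theta)|^2\le e^{-\kappa N}\int P(u)\,\big(|\chi|^2e^w\big)(\theta+u1_M)\,du .
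\]
Integrating over $\theta$ gives $\|\chi_{\lambda^{(m)}}\|_*^2\le2e^{-\kappa N}$.
\end{proof}

\subsection{Triviality in small double cones}

\begin{proof}[Proof of (L)$\Rightarrow$(S)]
We apply Proposition~\ref{prop:crit} to the spaces $\V_n$ with $n\to\infty$. They have $d\ge2^{\epsilon n-1}$ and $\alpha=ne^{-\kappa n/32}$.

Lemma~\ref{lem:tight} with $M=\{j\}$ gives $\Ex\,e^{\beta n|\theta_j-\langle\theta\rangle|}\le e^{\beta Rn}$. Hence $\Ex\,e^{|\theta_j-\langle\theta\rangle|}\le e^R$ once $\beta n\ge1$. Under the probability density $\sqrt{2/\pi}\,e^{-2\langle\xi\rangle^2}|\chi_i(\xi)|^2$, the mean of $E(\xi)$ is therefore at most $K_0n$, with $K_0$ independent of $n$ and $r$. By \eqref{eq:rho} and Jensen's inequality,
\[
Z\ge d\,e^{-2rK_0n}.
\]
Condition (a) follows as soon as
\[
2rK_0<\min\{\tfrac\epsilon2\log2,\ \kappa/32\}.
\]

The $\rho$-measure of $\{E>4K_0n\}$ is at most $d\,e^{-8rK_0n}\le Ze^{-6rK_0n}$. On the complement, at least half of the $\xi_j$ satisfy $\cosh\xi_j\le8K_0$. Since $S$ is nonconstant, $|S(\xi_j-\theta+i\pi/2)|\le c_\theta<1$ on this compact set. The product in (b) is thus at most $c_\theta^{n/2}$ on the complement, and (b) follows.

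Hence $\A(\Oc_r)=\C1$ for all small $r$. This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{The minimal radius}\label{sec:radius}

\subsection{Tame scattering functions}

\begin{proof}[Proof of Theorem~\ref{thm:radius}(i)]
Let $A\in\A(\W')$ with $\|A\|\le1$, and consider the convex set
\[
\{\lambda\in(0,\pi)^n:\lambda_i-\lambda_j<\kappa_0\text{ for }i<j\}.
\]
Over the part of it where $\lambda^\sigma\in\Lambda_n$, define $\psi_n(\zeta)=S^\sigma(\zeta)\psi_n(\zeta^\sigma)$. All these functions have the same boundary value on $\R^n$. By the edge-of-the-wedge theorem, they extend $\psi_n$ to the tube over the whole set.

Tameness and $\cosh(\theta_i-\theta_j)\le2\cosh\theta_i\cosh\theta_j$ give $|S^\sigma(\zeta)|\le\exp(CE(\re\zeta)^2)$ on the corresponding part. Let $\kappa=\min\{\kappa_0/5,1/4\}$. Apply the sub-mean value inequality with discs of radius $\kappa$, and use \eqref{eq:av} and $n\le E$. This gives
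\[
|\psi_n(\theta+i\lambda+i\pi/2)|\le\exp\big(C_1E(\theta)^2\big)\qquad(\max_j|\lambda_j|\le\kappa).
\]

For an integer $N\ge n$, let
\[
g=e^{-B(E-N)^2}\,\psi_n(\cdot+i\pi/2),\qquad B=4C_1+4 .
\]
By \eqref{eq:xi}, $\|g\|\le1$ and $\|e^Eg\|\le e^{N+1}$. For $\max_j|\lambda_j|\le\kappa$ we have $\re\,(E(\theta+i\lambda)-N)^2\ge E(\theta)^2/4-N^2$, and so $\|g_\lambda\|\le e^{BN^2}$. Logarithmic convexity improves this to $\|g_\lambda\|\le e^{BN}$ for $\max_j|\lambda_j|\le\kappa/N$.

By Lemma~\ref{lem:nuc}, the map $A\mapsto g$ has nuclear norm at most $e^{CN}$, with $C$ independent of $s$. On the set $\{N\le E<N+1\}$, the function $(\Xi(s)A)_n$ equals $g$ times a fixed function bounded by $e^{B-sN}$. Therefore
\[
\|\Xi(s)\|_1\le1+\sum_{N\ge1}N\,e^{B+(C-s)N},
\]
which is finite for $s>C$. The remaining statements follow from (K1).
\end{proof}

\subsection{A model without local observables}

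\begin{proof}[Proof of Theorem~\ref{thm:radius}(ii)]
For integers $\nu\ge2$, let $d_\nu=\lceil\exp(e^\nu)\rceil$ and $\gamma_\nu=d_\nu^{-4}$. For $1\le l\le d_\nu$, put $w_{\nu l}=\nu+l/d_\nu+i\gamma_\nu$ and $v_{\nu l}=\sinh w_{\nu l}$. Define
\[
S(\zeta)=e^{i\sinh\zeta}\prod_{\nu,l}\frac{(\sinh\zeta-v_{\nu l})(\sinh\zeta+\bar v_{\nu l})}{(\sinh\zeta-\bar v_{\nu l})(\sinh\zeta+v_{\nu l})}.
\]
Since $\sum\im v_{\nu l}<\infty$ and $|v_{\nu l}|\to\infty$, the product converges locally uniformly on the closed strip. It defines a scattering function with $|S(\xi+i\pi/2)|\le e^{-\cosh\xi}$.

Fix $\nu$ and omit it from the notation. For $\mathbf c\in\C^d$, and with $\theta=\theta_2-\theta_1$, let
\[
u(\theta)=\sqrt{\gamma/\pi}\,\sum_l\frac{c_l}{\theta-\bar w_l},\qquad
\chi(\theta_1,\theta_2)=u(\theta)+S(\theta)u(-\theta).
\]
The function $\chi$ is $S$-symmetric. The poles of $u(-\theta)$ lie at the zeros $-\bar w_l$ of $S$, so $\chi$ belongs to the Hardy space of the strip.

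The functions $\sqrt{\gamma/\pi}\,(\theta-\bar w_l)^{-1}$ have norm $1$, and their mutual scalar products have modulus at most $2\gamma d$. Hence $\|u\|^2=(1+O(\gamma d^2))|\mathbf c|^2$. On $\R\setminus[\nu-1,\nu+2]$, and on $\R\pm i\pi$, the squared norm of $u$ is at most $C\gamma d\,|\mathbf c|^2$. For large $\nu$, the functions $\chi$ therefore form a cluster space of degree $2$, dimension $d$ and depth $Cd^{-3/2}$. In particular, $\alpha\le Cd^{-3/16}$.

A normalized $\chi$ has mass at most $C\gamma d$ outside $\{\nu-1\le|\theta|\le\nu+2\}$. On this set, $E(\xi)\le Ce^{\nu/2}$ whenever $|\langle\xi\rangle|\le1$. Thus
\[
Z\ge c\,d\exp(-Cre^{\nu/2}).
\]
Since $d\ge\exp(e^\nu)$, condition (a) of Proposition~\ref{prop:crit} holds as $\nu\to\infty$, for every $r$.

The set $\{|\xi_2-\xi_1|<\nu-1\}$ has $\rho$-measure at most $C\gamma d^2$, which tends to $0$, whereas $Z\to\infty$. Outside this set, the product in (b) is at most $\exp(-\cosh\frac{\nu-1}2)$. So (b) holds as well, and $\A(\Oc_r)=\C1$ for every $r$.
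\end{proof}

\section{Conclusions and outlook}\label{sec:concl}

Square summability is the only condition that has to be added to (F) in order to obtain local operators. Nonconstant solutions satisfying it exist at all scales precisely for the scattering functions \eqref{eq:list}. For the sinh-Gordon model, this yields the split property for wedges and the Reeh--Schlieder property with no restriction on size.

For every other $S$, a nonconstant solution of (F) at a sufficiently small radius has a divergent series $\sum_k(\|\Psi_k\|^2+\|\Psi_k^*\|^2)$. The construction proposed for general $S$ in \cite[Sec.~9.3]{Cad} therefore cannot be completed at all radii. For tame $S$ outside the list, which includes $-S_b$ and $e^{ib\sinh\theta}$, we have $0<r_S<\infty$.

We have not determined the value of $r_S$ in these cases. Nor have we shown that the vacuum is cyclic for every $r>r_S$, or found a necessary and sufficient condition for $r_S<\infty$. The counting in Section~\ref{sec:LS} suggests that $r_S$ is related to the critical radius of the thermodynamic Bethe ansatz \cite{MS,CFLNZ}. We leave this as an open question.

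\end{document}
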